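\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\bt}{\boxtimes}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ket}[1]{|#1\rangle}
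\newcommand{\cl}[1]{\langle #1\rangle}

\title{A short proof of the fusion rules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Nakano's results on the modules of the triplet $W$-algebra $\W_{p_+,p_-}$: certain indecomposable modules of rank one, two and three are rigid and self-dual, and they obey the fusion rules predicted by Rasmussen and by Gaberdiel, Runkel and Wood. The proof rests on one recursion, which comes from a level two singular vector. It needs no four-point functions, no computations with the $W$-fields and no tables of $\Ext^1$-groups. We also add a relation that is missing from the known presentation of the fusion ring.
\end{abstract}

\section{Introduction}

Fix coprime integers $p_+,p_-\geq2$ and put
\[
c_{p_+,p_-}=1-6\frac{(p_+-p_-)^2}{p_+p_-}.
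\]
The triplet $W$-algebra $\W_{p_+,p_-}$ of Feigin, Gainutdinov, Semikhatov and Tipunin \cite{FGST} is a non-simple vertex operator algebra of this central charge, with the Virasoro minimal model as its simple quotient. Its $C_2$-cofiniteness and the list of its simple modules are due to Adamovi\'c and Milas \cite{AM1,AM2} for $p_+=2$, and to Tsuchiya and Wood \cite{TW} in general. By \cite{H,HLZ}, its modules therefore form a braided tensor category.

The fusion rules of this category were predicted by Rasmussen \cite{R} and by Gaberdiel, Runkel and Wood \cite{GRW,Wo}, who also observed that it is not rigid. Ridout and Wood \cite{RW} described its Grothendieck ring. Nakano \cite{N2} derived the fusion rules within the theory of \cite{HLZ}, and proved that the indecomposable modules $\K_{r,s}$, $\Q(\X^\pm_{r,s})_{\bullet,\bullet}$ and $\PP^\pm_{r,s}$ are rigid and self-dual. His argument has three laborious parts. Tensor products are bounded by following the modes of the $W$-fields. The rigidity of $\K_{1,2}$ and $\K_{2,1}$ is read off from hypergeometric connection formulas, with a separate logarithmic case for $p_+=2$. Finally, the products are identified by means of the $\Ext^1$-groups computed in \cite{N1}.

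Other routes to rigidity are now available. McRae and Sopin \cite{MS1} proved that the Virasoro analogues of $\K_{1,2}$ and $\K_{2,1}$ are rigid, again from explicit four-point functions, and in \cite{MS2} they studied induction to $\W_{p_+,p_-}$. The criterion of Etingof and Penneys \cite{EP} requires the unit to split off from a tensor product with the given module, which is impossible for $\K_{2,1}$ when $p_+=2$. McRae's recent extension \cite{M} removes this requirement, but assumes a simple self-contragredient algebra. We use none of these results.

Our aim is to prove Nakano's results, namely Theorems \ref{thm:rigid}, \ref{thm:simple} and \ref{thm:ring} below, without the three parts just described. The only computation with fields is the recursion (\ref{eq:rec}), which we use in two ways. First, it shows that the self-braiding of $\K_{1,2}$ is a scalar modulo an image of the unit. Rigidity then follows, for all $p_\pm$ at once, from $e^{2\pi\ii p_+/p_-}\neq1$. Second, it bounds the multiplicities in repeated tensor products by numbers of walks in a group of order $2p_+p_-$. Lattice modules give the same numbers as lower bounds where we need them. The logarithmic modules are then found by adjunction.

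Several ingredients are borrowed. The recursion is a form of the equation of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, and its use to bound generators is standard; see \cite{MS1,N2}. The shape of the braiding is that of the Kauffman bracket \cite{K}. The idea of extracting rigidity from the braiding axioms appears in \cite{EP,MS2}. Pairing a free field intertwining operator with its adjoint is taken from \cite{MS1}. Projective covers are obtained from a simple projective module as in \cite{TWp,N2}, in the manner of Jantzen's translation functors, and the Chebyshev presentation follows \cite{TWp,N2}.

The sections are arranged as follows.

In Section \ref{sec:W}, we state the facts about the abelian category of modules that we assume. From \cite{N1} we take only the projectivity of the two simple modules $\X^\pm_{p_+,p_-}$ and the description needed to recognize the modules $\Q(\X^\pm_{r,s})_{\bullet,\bullet}$.

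In Section \ref{sec:fusion}, we derive the recursion, prove the self-duality statements, and compute the tensor products between simple modules.

In Section \ref{sec:ring}, we present the fusion ring by generators and relations, and recover the Grothendieck ring of \cite{RW}. Our presentation contains the relation $Z^3=Z$, which has to be added to that of \cite{N2}; see Remark \ref{rem:missing}.

\section{The triplet $W$-algebra and its abelian category of modules}\label{sec:W}

We write $p=p_+$, $q=p_-$ and $\W=\W_{p,q}$. No order between $p$ and $q$ is assumed. Every statement therefore has a \emph{mirror}, obtained by exchanging $p$ with $q$ and first indices with second indices.

\subsection{Virasoro modules and lattice modules}

Let $L(h)$ be the simple Virasoro module of central charge $c_{p,q}$ and lowest weight $h$. Put
\[
h(\lambda)=\frac{\lambda^2-(p-q)^2}{4pq},\qquad h_{r,s}=h(rq-sp).
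\]
We call $\lambda$ a \emph{momentum} of the weight $h(\lambda)$. Set $L_{r,s}=L(h_{r,s})$ for $0<r<p$, $0<s<q$, and $L_{r,s}=0$ if $p\mid r$ or $q\mid s$.

\begin{prop}[\cite{IK,Wa}]\label{prop:vir}
Let $0<r<p$ and $0<s<q$.
\begin{enumerate}
\item The maximal submodule of the Verma module of weight $h_{r,s}$ is generated by two singular vectors, of momenta $rq+sp$ and $2pq-rq-sp$.
\item The vertex operator algebra $L(0)$ is rational, and its simple modules are the $L_{r,s}$. They obey the fusion rules of \cite{BPZ}. In particular, the product of $L_{1,2}$ and $L_{r,s}$ is $L_{r,s-1}\oplus L_{r,s+1}$.
\end{enumerate}
\end{prop}

For $r,s\in\Z$ put $\alpha_{r,s}=(1-r)\sqrt{q/2p}-(1-s)\sqrt{p/2q}$. Let $\mathcal F_\alpha$ be the Fock module generated by $\ket\alpha$, with the usual Virasoro action of central charge $c_{p,q}$, for which $\ket{\alpha_{r,s}}$ has weight $h_{r,s}$. The space
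\[
\V_{r,s}=\bigoplus_{n\in\Z}\mathcal F_{\alpha_{r,s}+n\sqrt{2pq}}
\]
is a simple module for the lattice vertex operator algebra $\V_{1,1}$. It depends only on the class of $(r,s)$ in the group
\[
\Gamma=\Z^2/\bigl(\Z(p,q)+\Z(2p,0)\bigr).
\]
The map $(r,s)\mapsto-rq-sp$ identifies $\Gamma$ with $\Z/2pq\Z$. The pairs $(r,s)$ and $(r,s+q)\equiv(r+p,s)$, for $1\le r\le p$ and $1\le s\le q$, represent each class once.

There are \emph{lattice intertwining operators} $\Y$ from $\V_{r,s}\times\V_{r',s'}$ to $\V_{r+r'-1,s+s'-1}$ with the following standard properties \cite{DL}.
\begin{itemize}
\item[(L1)] If $u\ne0$, then $\Y(u,\xi)w\neq0$ for all $w\ne0$, and the coefficients of these series span the target.
\item[(L2)] The coefficients of $\Y(\ket\alpha,\xi)\ket\beta$ lie in $\mathcal F_{\alpha+\beta}$, and the leading one is a non-zero multiple of $\ket{\alpha+\beta}$.
\item[(L3)] A product of two lattice intertwining operators is a multiple of an iterate of two lattice intertwining operators.
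\end{itemize}

\subsection{Simple modules}

The algebra $\W$ is the joint kernel of the two screening operators on $\V_{1,1}$. Let $\CC$ be the category of grading-restricted generalized $\W$-modules, and let $M^*$ denote the contragredient of $M$.

\begin{prop}[\cite{FGST,AM1,AM2,TW}]\label{prop:known}
Let $1\le r\le p$, $1\le s\le q$ and $\ep=\pm$.
\begin{enumerate}
\item $\W$ is $C_2$-cofinite. It has a unique non-zero proper submodule $J$, and $\W/J=L(0)$. The ideal $J$ contains the non-zero maximal ideal of the Virasoro subalgebra.
\item For $\gamma\in\Gamma$, the $\W$-module $\V_\gamma$ has a simple socle $\X_\gamma$. We write $\X^+_{r,s}=\X_{(r,s)}$ and $\X^-_{r,s}=\X_{(r,s+q)}$, so that $J=\X^+_{1,1}$. The $\X_\gamma$ and the non-zero $L_{r,s}$ are all the simple modules.
\item As a Virasoro module,
\[
\X^\ep_{r,s}=\bigoplus_{m\geq1,\ (-1)^{m-1}=\ep}m\,L\bigl(h(\nu_{r,s}(m))\bigr),\qquad \nu_{r,s}(m)=(m+1)pq-rq-sp.
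\]
\item $\V_{p,q}$ and $\V_{p,2q}$ are simple. For $s<q$, the lattice module with socle $\X^\ep_{p,s}$ has one further composition factor, namely $\X^{-\ep}_{p,q-s}$.
\item The module $\K_{r,s}=\W\ket{\alpha_{r,s}}$ has socle $\X^+_{r,s}$, and $\K_{r,s}/\X^+_{r,s}=L_{r,s}$.
\end{enumerate}
\end{prop}

By $C_2$-cofiniteness, $\CC$ has enough projectives and its objects have finite length \cite{H}. Each module is the direct sum of submodules whose weights lie in a single class modulo $\Z$.

The numbers $\nu_{r,s}(m)$ are non-negative and distinct for distinct $(m,r,s)$. They have the form $kp+lq$ with $k,l\geq0$, whereas $|r'q-s'p|$ does not if $0<r'<p$ and $0<s'<q$. Hence \emph{no simple Virasoro module occurs in two different simple $\W$-modules}. In particular, all simple modules are self-contragredient.

\begin{prop}[\cite{N1}]\label{prop:proj}
The modules $S^\pm=\X^\pm_{p,q}$ are projective, and hence injective.
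\end{prop}

\begin{proof}
We recall why this is independent of the $\Ext^1$-computations of \cite{N1}. By the block decomposition in \cite[Section 3]{N1}, $S^\ep$ is the only simple module of its block. The centre of the Zhu algebra is generated by the conformal vector, whose minimal polynomial has a simple zero at the lowest weight of $S^\ep$ (\cite{AM1,AM2,TW}; see \cite[Section 3]{N1}). The corresponding direct factor of the Zhu algebra has one simple module and centre $\C$. It is thus a matrix algebra over a local algebra with centre $\C$. That local algebra is $\C$, since the last non-zero power of its radical is central. So the lowest weight space of a self-extension of $S^\ep$ splits, and with it the extension.
\end{proof}

\subsection{Logarithmic modules}\label{sec:log}

Let $\PP^\ep_{r,s}$ be the projective cover of $\X^\ep_{r,s}$, for $1\le r\le p$ and $1\le s\le q$. We abbreviate the rank two modules of \cite{N1,N2} as
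\[
\Q^\ep_{r,s}=\Q(\X^\ep_{r,s})_{r,q-s}\quad(s<q),\qquad
\widetilde\Q^\ep_{r,s}=\Q(\X^\ep_{r,s})_{p-r,s}\quad(r<p).
\]
We need only the following description of them. One has $\Q^\ep_{p,s}=\PP^\ep_{p,s}$. For $r<p$, the module $\Q^\ep_{r,s}$ is a quotient of $\PP^\ep_{r,s}$. Its composition factors are $\X^\ep_{r,s}$ and $\X^{-\ep}_{r,q-s}$, twice each, together with $L_{r,s}$ if $\ep=+$. The modules $\widetilde\Q^\ep_{r,s}$ are the mirrors.

\section{Non-semisimple fusion rules}\label{sec:fusion}

\subsection{The tensor product and the minimal modules}

By \cite{H,HLZ}, $\CC$ is a braided monoidal category with unit $\W$ and a right exact tensor product $\bt$. We suppress the associativity and unit isomorphisms. Let $\Y$ be the canonical intertwining operator into $M\bt N$, and put $u\bt w=\Y(u,1)w$. The \emph{components} of $u\bt w$ are its projections to the generalized $L_0$-eigenspaces. As $u$ and $w$ vary, they span $M\bt N$. We use three general facts \cite{HLZ,ALSW}.
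\begin{itemize}
\item[(T1)] For $A\in\W$ and $w'\in(M\bt N)^*$, the series
\[
\langle w',Y(A,\xi)(u\bt w)\rangle,\quad\langle w',(Y(A,\xi-1)u)\bt w\rangle,\quad\langle w',u\bt Y(A,\xi)w\rangle
\]
are expansions of one rational function. If one of them vanishes, so do the others.
\item[(T2)] The braiding $c_{M,N}$ sends $\Y(u,\xi)w$ to $e^{\xi L_{-1}}\Y(w,e^{\pi\ii}\xi)u$. The monodromy $\mu_{M,N}=c_{N,M}c_{M,N}$ and the twist $\theta=e^{2\pi\ii L_0}$ satisfy $\theta_{M\bt N}=\mu_{M,N}(\theta_M\bt\theta_N)$.
\item[(T3)] There is a natural isomorphism $\Hom(M\bt N,\W^*)\simeq\Hom(M,N^*)$.
\end{itemize}

\begin{lem}\label{lem:gen}
If $v$ generates $M$, then the components of the $v\bt w$, $w\in N$, span $M\bt N$. If moreover $w$ generates $N$, then the components of $v\bt w$ generate $M\bt N$.
\end{lem}

\begin{proof}
For $w'\in(M\bt N)^*$, the vectors $u$ such that $w'$ kills $u\bt N$ form a submodule of $M$, by (T1). This proves the first claim. Similarly, for a submodule $E\subset M\bt N$, the vectors $w$ such that all components of $v\bt w$ lie in $E$ form a submodule of $N$. This gives the second claim.
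\end{proof}

We call a module \emph{minimal} if $J$ acts on it by zero, that is, if it is a direct sum of modules $L_{r,s}$. Since $\X_\gamma$ is simple and not minimal, $J\X_\gamma=\X_\gamma$. Consequently $J\K_{r,s}=\X^+_{r,s}$.

\begin{lem}\label{lem:min}
If $L$ is minimal, then $M\bt L$ is the tensor product of $M/JM$ and $L$ as $L(0)$-modules. In particular,
\[
\X_\gamma\bt L=0,\qquad \K_{1,2}\bt L_{r,s}=L_{r,s-1}\oplus L_{r,s+1}\quad(0<r<p,\ 0<s<q).
\]
A module all of whose composition factors are minimal is minimal.
\end{lem}

\begin{proof}
For $A\in J$ the third series in (T1) vanishes. So $J$ kills $M\bt L$, and $\Y$ factors through $M/JM$. If all composition factors of $M$ are minimal, then $J\bt M=0$ by right exactness, and hence $JM=0$.
\end{proof}

\subsection{A recursion for $\K_{1,2}\bt\bullet$}

Put $t=p/q$, $K=\K_{1,2}$ and $v=\ket{\alpha_{1,2}}$. The vector $v$ spans the lowest weight space of $K$, so $\operatorname{End}(K)=\C$. Its weight is $h_v=\frac34t-\frac12$, and it satisfies $L_{-1}^2v=tL_{-2}v$. By a \emph{primary} vector we mean an $L_0$-eigenvector killed by all $L_n$ with $n>0$.

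\begin{lem}\label{lem:rec}
Let $w\in M$ be primary of weight $h(\lambda)$, and put $\phi=v\bt w$. Then $L_n\phi=(L_0-h(\lambda)+nh_v)\phi$ for $n>0$, and
\begin{equation}\label{eq:rec}
\bigl(L_0-h(\lambda+p)\bigr)\bigl(L_0-h(\lambda-p)\bigr)\phi=t\sum_{n\geq1}L_{-n}\phi .
\end{equation}
\end{lem}

\begin{proof}
Put $\phi(\xi)=\Y(v,\xi)w$ and $D=\xi\,d/d\xi$. We have
\begin{equation}\label{eq:comm}
[L_n,\Y(v,\xi)]=\xi^n\bigl(D+(n+1)h_v\bigr)\Y(v,\xi).
\end{equation}
Thus $D$ acts on $\phi(\xi)$ as $L_0-h_v-h(\lambda)$, and the first identity follows. The normally ordered product formula, with (\ref{eq:comm}) for $n=-1$, gives
\[
\xi^2\Y(L_{-2}v,\xi)w=\sum_{n\ge1}\xi^nL_{-n}\phi(\xi)+(h(\lambda)-D)\phi(\xi).
\]
Hence $\bigl(D(D-1)+tD-th(\lambda)\bigr)\phi(\xi)=t\sum_{n\ge1}\xi^nL_{-n}\phi(\xi)$. The roots $D=\frac12(1-t\pm\lambda/q)$ of the left side correspond to $L_0=h(\lambda\pm p)$.
\end{proof}

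We write $\phi_h$ for the component of $\phi$ of weight $h$. Unless $h=h(\lambda\pm p)$, equation (\ref{eq:rec}) expresses $\phi_h$ through the components $\phi_{h-n}$ with $n\ge1$.

\begin{dfn}
Let $\Lambda=\{\lambda_1,\lambda_2,\dots\}$ be a multiset of integers. A module $M$ \emph{has type} $\Lambda$ if it is the union of Virasoro submodules $0=M_0\subset M_1\subset\cdots$ such that $M_i/M_{i-1}$ is a quotient, possibly zero, of the Verma module of weight $h(\lambda_i)$.
\end{dfn}

In that case, a semisimple Virasoro quotient of $M$ contains $L(h(\nu))$ at most as many times as $\pm\nu$ occurs in $\Lambda$. The type of $\X^\ep_{r,s}$ given by Proposition \ref{prop:known} consists of the $\nu_{r,s}(m)$ with $(-1)^{m-1}=\ep$, each taken $m$ times.

\begin{prop}\label{prop:type}
If $M$ has type $\Lambda$, then $K\bt M$ has type $(\Lambda+p)\sqcup(\Lambda-p)$.
\end{prop}

\begin{proof}
Let $N_i$ be the span of the coefficients of $\Y(v,\xi)M_i$. By (\ref{eq:comm}) it is a Virasoro submodule, and $\bigcup N_i=K\bt M$ by Lemma \ref{lem:gen}. Let $w\in M_i$ lift the generator of $M_i/M_{i-1}$, and work modulo $N_{i-1}$. Then the identities of Lemma \ref{lem:rec} hold for $\phi=v\bt w$, and by (\ref{eq:comm}) the components of $\phi$ generate $N_i/N_{i-1}$.

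Let $h'\le h''$ be the two weights $h(\lambda_i\pm p)$. By induction on $h$, we have $\phi_h=0$ for $h<h'$, and $\phi_{h'}$ and $\phi_{h''}$ generate $N_i/N_{i-1}$. The two identities show that $(L_0-h'')\phi_{h'}$ is zero or primary of weight $h'$. Modulo the submodule it generates, $\phi_h=0$ for $h<h''$, and $\phi_{h''}$ is zero or primary of weight $h''$.
\end{proof}

\subsection{Self-duality of $\K_{1,2}$ and $\K_{2,1}$}

\begin{thm}\label{thm:K}
The modules $\K_{1,2}$ and $\K_{2,1}$ are rigid and self-dual.
\end{thm}

\begin{proof}
By symmetry we treat $K=\K_{1,2}$. Note that $t\notin\Z$ and $t\neq\frac12$. Put $c=c_{K,K}$ and
\[
a=e^{\pi\ii t/2},\qquad b=e^{-2\pi\ii h_v},\qquad\text{so that}\qquad a^2b^2=e^{-2\pi\ii t}\neq1 .
\]

\emph{Step 1: there is $\iota:\W\to K\bt K$ with $c\iota=b\iota$ and $(c-a)(K\bt K)\subset\iota(\W)$.}
Apply (\ref{eq:rec}) to $\phi=v\bt v$. The two special weights are $0$ and $2t-1$, and the latter is not an integer $\le1$. Hence $\phi_n=0$ for integers $n<0$, and
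\[
L_0\phi_0=0,\qquad \phi_1=\frac{t}{2-2t}L_{-1}\phi_0 .
\]
By (T2), $c\phi=e^{L_{-1}}e^{\pi\ii(L_0-2h_v)}\phi$. This gives $c\phi_0=b\phi_0$ and $c\phi_1=b(L_{-1}\phi_0-\phi_1)$. As $\phi_1$ is a multiple of $L_{-1}\phi_0$, we also have $c\phi_1=b\phi_1$. Therefore $2\phi_1=L_{-1}\phi_0$, and since $t\ne\frac12$ we get $L_{-1}\phi_0=0$. So $\phi_0$ is the image of the vacuum under a homomorphism $\iota$ \cite[Section 4.7]{LL}, and $c\iota=b\iota$.

Modulo $\iota(\W)$, equation (\ref{eq:rec}) shows that $\phi_h=0$ for $h<2t-1$ and that $\phi_{2t-1}$ has $L_0$-eigenvalue $2t-1$. This vector generates the quotient, by (\ref{eq:rec}) and Lemma \ref{lem:gen}. The braiding multiplies it by $e^{\pi\ii(2t-1-2h_v)}=a$.

\emph{Step 2: $\iota$ is injective and $\id_K\bt\iota\neq0$.}
Put $X=\X^+_{1,2}=JK$. The action of $J$ gives a surjection $g_1:K\bt J\to X$. Since $J$ and $X$ are simple and self-contragredient, (T3) yields a surjection $g_2:K\bt X\to J$. The twist is $b^{-1}$ on $K$ and $X$, and $1$ on $J$. Hence $g_1\mu_{K,J}=g_1$ and $g_2\mu_{K,X}=b^2g_2$.

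Suppose that $\iota\bt\id_X=0$. Then $c\bt\id_X=a$ by Step 1, and the hexagon axiom gives
\[
\mu_{K,K\bt X}=(c\bt\id_X)(\id_K\bt\mu_{K,X})(c\bt\id_X)=a^2\,\id_K\bt\mu_{K,X}.
\]
Compose with the surjection $g=g_1(\id_K\bt g_2)$. By naturality of $\mu$ the left side becomes $g$, while the right side becomes $a^2b^2g$. This is a contradiction, so $\iota\bt\id_X\ne0$.

As $L_{1,1}\bt X=0$, the map $\iota$ does not factor through $\W/J$. It is therefore injective. As $X$ is a quotient of $K\bt J$, we have $\iota\bt\id_K\neq0$, and by braiding $\id_K\bt\iota\ne0$.

\emph{Step 3: the duality.}
By Steps 1 and 2, $c=a+\iota e$ for some $e:K\bt K\to\W$. Define scalars
\[
\kappa=(e\bt\id_K)(\id_K\bt\iota),\qquad\kappa'=(\id_K\bt e)(\iota\bt\id_K)
\]
in $\operatorname{End}(K)=\C$. Put $c_1=c\bt\id_K$, $c_2=\id_K\bt c$ and $j=\id_K\bt\iota$. Then $c_2j=bj$ and $c_1j=aj+\kappa\,(\iota\bt\id_K)$. If $\kappa=0$, naturality and $\mu_{K,\W}=\id$ give
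\[
j=\mu_{K,K\bt K}\,j=c_1c_2^2c_1j=a^2b^2j,
\]
contrary to Step 2. So $\kappa\neq0$, and in particular $e\neq0$. Computing $(e\bt e)(\id_K\bt\iota\bt\id_K)$ in two ways gives $\kappa e=\kappa'e$. Thus $\kappa'=\kappa$, and $\kappa^{-1}e$ and $\iota$ are an evaluation and a coevaluation for $K$.
\end{proof}

Put $F=\K_{1,2}\bt\bullet$ and $G=\K_{2,1}\bt\bullet$. These functors commute and preserve minimal modules. By the theorem they are self-adjoint and exact, so they preserve projectives. By (T3), $\Hom(N,(FM)^*)\simeq\Hom(FN,M^*)\simeq\Hom(N,F(M^*))$. Hence $F$, and likewise $G$, commutes with taking contragredients.

\subsection{Self-dual objects $\K_{r,s}$}

Put $\eta=(0,1)\in\Gamma$. Restricting a lattice intertwining operator to $K\subset\V_{1,2}$ gives a map $f_\gamma$, which has an adjoint $f^\flat_\gamma$:
\[
f_\gamma:F\V_\gamma\to\V_{\gamma+\eta},\qquad f^\flat_\gamma=F(f_\gamma)(\iota\bt\id):\V_\gamma\to F\V_{\gamma+\eta}.
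\]
By (L1), $f_\gamma$ is surjective, and it is non-zero on $FM$ for every non-zero submodule $M\subset\V_\gamma$. By adjunction, $f_\gamma^\flat$ is non-zero on every such $M$, so it is injective.

\begin{prop}\label{prop:interior}
For $1\le r\le p$ and $1\le s<q$, omitting terms with second index $0$, we have
\[
F\X^\ep_{r,s}=\X^\ep_{r,s-1}\oplus\X^\ep_{r,s+1},\qquad F\K_{r,s}=\K_{r,s-1}\oplus\K_{r,s+1}.
\]
\end{prop}

\begin{proof}
For $\nu=\nu_{r,s}(m)$ we have $\nu\mp p=\nu_{r,s\pm1}(m)$ and $h(\nu+p)-h(\nu-p)=\nu/q\notin\Z$. By Proposition \ref{prop:type}, the decomposition by weights modulo $\Z$ thus reads $F\X^\ep_{r,s}=N_+\oplus N_-$. Here the type of $N_\pm$ consists of the $\nu_{r,s\pm1}(m)$ with $(-1)^{m-1}=\ep$, each taken $m$ times. Both summands are self-contragredient.

If $s=1$, then $\nu_{r,0}(m)=\nu_{r,q}(m+1)$, so a simple quotient of $N_-$ could only be $\X^{-\ep}_{r,q}$. That module needs each of these momenta $m+1$ times. Hence $N_-=0$.

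In all other cases, the only possible simple quotient of $N_\pm$ is $\X^\ep_{r,s\pm1}$. By self-contragredience it is also the only possible simple submodule. It occurs at most once as a composition factor, as the type bounds the dimension of the lowest weight space. So $N_\pm$ is $\X^\ep_{r,s\pm1}$ or zero. Now $N_+\neq0$, because $f$ is non-zero on $F\X^\ep_{r,s}$ and its target has weights in the class of $N_+$. For $s>1$ it follows that $\Hom(\X^\ep_{r,s-1},F\X^\ep_{r,s})\simeq\Hom(F\X^\ep_{r,s-1},\X^\ep_{r,s})\neq0$, so $N_-\ne0$.

By exactness and Lemma \ref{lem:min}, $F\K_{r,s}=M_+\oplus M_-$, where $M_\pm$ has the composition factors of $\K_{r,s\pm1}$. The image $f(F\K_{r,s})=f(M_+)$ contains $\ket{\alpha_{r,s+1}}$ by (L2). Comparing lengths, $f$ maps $M_+$ isomorphically onto $\K_{r,s+1}$. For $s>1$, the adjoint $f^\flat$ therefore embeds $\K_{r,s-1}$ in $F\K_{r,s}$, and its image must be $M_-$.
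\end{proof}

Let $\mathcal R$ be the split Grothendieck ring of $\CC$. By the Krull--Schmidt theorem it is free on the indecomposable modules, and the class $[M]$ determines $M$. Put
\[
x=[\K_{1,2}],\qquad y=[\K_{2,1}],\qquad z=[\X^-_{1,1}].
\]
Define Chebyshev polynomials $U_n(X)$, $n\in\Z$, by $U_{-1}=0$, $U_0=1$ and $XU_n=U_{n+1}+U_{n-1}$. Put $\tau_0=1$ and $\tau_k=U_k-U_{k-2}$ for $k\ge1$. Then
\[
U_{-n-2}=-U_n,\qquad \tau_kU_n=U_{n+k}+U_{n-k}\quad(k\geq1).
\]
Proposition \ref{prop:interior} and its mirror give, for $1\le r\le p$ and $1\le s\le q$,
\begin{equation}\label{eq:K}
[\K_{r,s}]=U_{r-1}(y)U_{s-1}(x),\qquad[\X^\ep_{r,s}]=[\K_{r,s}][\X^\ep_{1,1}].
\end{equation}

\begin{lem}\label{lem:poly}
If $n[M]\in\Z[x,y]$ for some $n\geq1$, then $M$ is rigid and self-dual. In particular, this holds for all $\K_{r,s}$.
\end{lem}

\begin{proof}
We have $M^{\oplus n}\oplus A\simeq B$, where $A$ and $B$ are direct sums of products of copies of $\K_{1,2}$ and $\K_{2,1}$. These are rigid and self-dual. So the summand $M$ is rigid. Taking duals and cancelling $A$ shows that it is self-dual.
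\end{proof}

\subsection{Composition factors of $\K_{1,2}\bt\X^\pm_{r,q}$}

Let $\overline{\mathcal R}$ be the Grothendieck group of the abelian category $\CC$ modulo the classes of minimal modules, and let $\cl M$ be the class of $M$ in it. The $\cl{\X_\gamma}$ form a basis, and we compare elements coefficientwise. The variables $x$ and $y$ act on $\overline{\mathcal R}$ through $F$ and $G$.

Let $n_{k,l}(\gamma,\delta)$ be the number of walks from $\gamma$ to $\delta$ in $\Gamma$ that consist of $k$ steps $\pm(0,1)$ followed by $l$ steps $\pm(1,0)$.

\begin{lem}\label{lem:upper}
$\dim\Hom(F^kG^l\X_\gamma,\X_\delta)\le n_{k,l}(\gamma,\delta)$.
\end{lem}

\begin{proof}
Identify $\Gamma$ with $\Z/2pq\Z$, so that the steps are $\pm p$ and $\pm q$. The type of $\X_\gamma$ lies in the residue class $\gamma$, and contains a large $\nu\equiv\gamma$ with multiplicity $\nu/pq+O(1)$. Let $\nu\equiv\delta$ be large. By Proposition \ref{prop:type} and its mirror, the type of $F^kG^l\X_\gamma$ contains $\nu$ with multiplicity $n_{k,l}(\gamma,\delta)\,\nu/pq+O(1)$, and does not contain $-\nu$. If $d$ is the dimension in question, this module maps onto $\X_\delta^{\oplus d}$, which contains $L(h(\nu))$ with multiplicity $d\nu/pq+O(1)$. Let $\nu\to\infty$.
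\end{proof}

\begin{lem}\label{lem:lower}
$x\cl{\V_\gamma}\geq\cl{\V_{\gamma-\eta}}+\cl{\V_{\gamma+\eta}}$.
\end{lem}

\begin{proof}
Since $f^\flat_{\gamma-\eta}$ is injective and $f_\gamma$ is surjective, it suffices to show that their composite $f_\gamma F(f_{\gamma-\eta})(\iota\bt\id)$ is zero. By (L3), $f_\gamma F(f_{\gamma-\eta})$ factors through $f'\bt\id$, where $f':K\bt K\to\V_{1,3}$ is the lattice map. By (L2), the components of $f'(v\bt v)$ have weights in $2t-1+\Z_{\geq0}$, which does not contain $0$. So $f'\iota=0$.
\end{proof}

\begin{prop}\label{prop:wall}
For $1\le r\le p$, we have $x\cl{\X^\ep_{r,q}}=2\cl{\X^\ep_{r,q-1}}+2\cl{\X^{-\ep}_{r,1}}$.
\end{prop}

\begin{proof}
First let $r=p$. Write $S^\ep=\V_\sigma$ and
\[
x\cl{S^\ep}=\cl{\V_{\sigma-\eta}}+\cl{\V_{\sigma+\eta}}+E,\qquad E\ge0.
\]
Let $S'=\V_{\sigma'}$ be $S^+$ or $S^-$. As $S'$ is simple and injective, its multiplicity $[M:S']$ equals $\dim\Hom(M,S')$. Lemma \ref{lem:upper}, and repeated use of Lemma \ref{lem:lower} and its mirror, give
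\[
n_{k+1,l}(\sigma,\sigma')\ \geq\ [F^{k+1}G^lS^\ep:S']\ \geq\ n_{k+1,l}(\sigma,\sigma')+[x^ky^lE:S'].
\]
So $x^ky^lE$ never contains $S^\pm$. But $F^{q-s'}G^{p-r'}\X^\pm_{r',s'}$ contains $S^\pm$, by Proposition \ref{prop:interior}. Hence $E=0$, and the formula for $r=p$ follows from Proposition \ref{prop:known}(4).

Next let $r=1$, and let $N=\X^{\ep'}_{r',s'}$ be a composition factor of $F\X^\ep_{1,q}$. Since $\K_{p,1}$ is rigid, $\K_{p,1}\bt N$ is a subquotient of $\K_{p,1}\bt F\X^\ep_{1,q}=FS^\ep$. If $r'>1$, then by (L1) it has a non-zero map to the lattice module with socle $\X^{-\ep'}_{r'-1,s'}$. This socle does not occur in $FS^\ep$, so $r'=1$. As $\K_{p,1}\bt\X^{\ep'}_{1,s'}=\X^{\ep'}_{p,s'}$, the formula for $r=1$ follows from that for $r=p$. Multiplication by $U_{r-1}(y)$ gives the general case.
\end{proof}

Together with Proposition \ref{prop:interior}, this shows that $x\cl{\X_\gamma}$ involves only $\X_{\gamma\pm\eta}$. In particular, $x$ preserves the first index of $\X^\pm_{r,s}$, and $y$ the second.

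\begin{cor}\label{cor:tau}
Let $1\le r\le p$, $1\le s\le q$ and $0\le k\le q$.
\begin{enumerate}
\item The part of $\tau_k(x)\cl{\X^\ep_{r,s}}$ with second index $q$ is $\cl{\X^\ep_{r,q}}$ if $s+k=q$, is $2\cl{\X^{-\ep}_{r,q}}$ if $s=k=q$, and is zero otherwise.
\item If $s<q$, then $\tau_{q-s}(x)\cl{\X^\ep_{r,q}}=2\cl{\X^\ep_{r,s}}+2\cl{\X^{-\ep}_{r,q-s}}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\tau_q=XU_{q-1}-2U_{q-2}$, Proposition \ref{prop:wall} says that
\begin{equation}\label{eq:tauq}
\tau_q(x)\cl{\X^\ep_{r,1}}=2\cl{\X^{-\ep}_{r,1}}.
\end{equation}
From $U_{q+j-1}=\tau_qU_{j-1}+U_{q-j-1}$ we get
\[
U_{q+j-1}(x)\cl{\X^\ep_{r,1}}=2\cl{\X^{-\ep}_{r,j}}+\cl{\X^\ep_{r,q-j}}\qquad(1\le j\le q),
\]
where the last term is omitted for $j=q$. For $k\geq1$, both claims now follow from $\tau_k(x)\cl{\X^\ep_{r,s}}=(U_{s+k-1}+U_{s-k-1})(x)\cl{\X^\ep_{r,1}}$ and $|s-k|<q$. The case $k=0$ is trivial.
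\end{proof}

\subsection{Rigidity of the logarithmic modules}

\begin{prop}\label{prop:log}
For $1\le r\le p$ and $1\le s\le q$, the following identities hold in $\mathcal R$:
\begin{align}
[\PP^\ep_{r,s}]&=\tau_{p-r}(y)\,\tau_{q-s}(x)\,[S^\ep],\label{eq:P}\\
[\Q^\ep_{r,s}]&=\tau_{q-s}(x)\,[\X^\ep_{r,q}]\qquad(s<q),\label{eq:Q}\\
2[\X^{-\ep}_{r,q}]&=\tau_q(x)\,[\X^\ep_{r,q}].\label{eq:flip}
\end{align}
\end{prop}

\begin{proof}
The right side of (\ref{eq:P}) is an integer combination of projective modules. The coefficient of the projective cover of a simple module $N$ is found by applying $\dim\Hom(\bullet,N)$. By adjunction and the projectivity of $S^\ep$, it equals the multiplicity of $S^\ep$ in $\tau_{p-r}(y)\tau_{q-s}(x)\cl N$. By Corollary \ref{cor:tau}(1) and its mirror, this is $1$ for $N=\X^\ep_{r,s}$ and $0$ for all other $N$. This proves (\ref{eq:P}).

We repeat this argument in smaller categories. For $\gamma\in\Gamma$, let $\D_\gamma$ be the Serre subcategory generated by the minimal modules and the $\X_{\gamma+2n\eta}$, $n\in\Z$. It has projective covers, namely the maximal quotients in $\D_\gamma$ of those in $\CC$. The functor $F$ maps $\D_\gamma$ to $\D_{\gamma+\eta}$ and back. Being exact and self-adjoint, it preserves their projective objects.

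We claim that $X=\X^\ep_{r,q}=\X_\gamma$ is projective in $\D_\gamma$. We may assume $r<p$. Suppose that $E$ is a non-split extension of $X$ by a simple module $N$ in $\D_\gamma$. For minimal $L$, the rigidity of $\K_{1,q}=\X^+_{1,q}$ gives
\[
\Ext^1(X,L)\simeq\Ext^1(\X^\ep_{r,1},\K_{1,q}\bt L)=0,
\]
so $N$ is not minimal. The module $E$ is a quotient of $P=\PP^\ep_{r,q}$. By (\ref{eq:P}), $P$ is self-contragredient, so its socle is $X$. By the mirror of Corollary \ref{cor:tau}(2), $\cl P=2\cl X+2\cl{\X^{-\ep}_{p-r,q}}$. The module $\X^{-\ep}_{p-r,q}=\X_{\gamma-(2r,0)}$ is not in $\D_\gamma$, because $p\nmid rq$. Hence $N=X$, and $E$ contains both composition factors $X$ of $P$. The non-zero kernel of $P\to E$ then misses the socle of $P$, which is absurd. This proves the claim.

It follows that $\tau_k(x)[X]$ is an integer combination of projective objects of $\D_{\gamma+k\eta}$. As before, the coefficient of the cover of $N$ is the multiplicity of $X$ in $\tau_k(x)\cl N$, which is given by Corollary \ref{cor:tau}(1). For $k=q$ we obtain twice the cover of $\X^{-\ep}_{r,q}$. By the claim this cover is simple, which proves (\ref{eq:flip}).

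For $k=q-s$ we obtain the projective cover $Q$ of $\X^\ep_{r,s}$ in $\D_{\gamma+k\eta}$. It is self-contragredient, so its socle is $\X^\ep_{r,s}$. If $r=p$, then (\ref{eq:Q}) is a case of (\ref{eq:P}). If $r<p$, the description in Subsection \ref{sec:log} shows that $\Q^\ep_{r,s}$ lies in $\D_{\gamma+k\eta}$ and has top $\X^\ep_{r,s}$. So it is a quotient of $Q$. The kernel is minimal by Corollary \ref{cor:tau}(2). It therefore misses the socle of $Q$, and is zero.
\end{proof}

\begin{thm}\label{thm:rigid}
All the modules $\K_{r,s}$, $\X^\pm_{r,q}$, $\X^\pm_{p,s}$, $\Q^\pm_{r,s}$, $\widetilde\Q^\pm_{r,s}$ and $\PP^\pm_{r,s}$ are rigid and self-dual.
\end{thm}

\begin{proof}
We have $\X^+_{r,q}=\K_{r,q}$ and $\X^+_{p,s}=\K_{p,s}$. By (\ref{eq:K}), Proposition \ref{prop:log} and its mirror, twice the class of each of these modules lies in $\Z[x,y]$. Apply Lemma \ref{lem:poly}.
\end{proof}

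\subsection{Tensor products between simple modules}

\begin{lem}\label{lem:hull}
Let $M$ have socle $X=\X^\ep_{1,1}$, and let $M/X$ be minimal. Then either $M=X$, or $\ep=+$ and $M\simeq\W$.
\end{lem}

\begin{proof}
The lowest weight of $X$ is at least $h(2pq-p-q)=(p-1)(q-1)\ge2$, which exceeds every $h_{r,s}$ with $0<r<p$, $0<s<q$. So the lowest weight vector of a summand $L_{r,s}$ of $M/X$ lifts to a primary vector $w\in M$. The two singular vectors of Proposition \ref{prop:vir}(1), applied to $w$, lie in $X$. Their weights are below the lowest weight of $X$, unless $\ep=+$ and $L_{r,s}=L_{1,1}$.

Outside this exceptional case they vanish, so $w$ generates a Virasoro module isomorphic to $L_{r,s}$. The ideal $\{A\in\W\mid Y(A,\xi)w=0\}$ is then non-zero, so it contains $J$. This ideal also kills $\W w$ \cite[Section 4.5]{LL}. Thus $\W w$ is a minimal submodule, contrary to the assumption on the socle.

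So if $M\ne X$, then $\ep=+$ and $M/X$ is a sum of copies of $L_{1,1}$. For $w\in M$ of weight $0$, the vector $L_{-1}w\in X$ has weight $1$ and hence vanishes. Thus $w$ defines a homomorphism $\W\to M$. If $w\neq0$ it is injective, since $M$ has no minimal submodule. Restriction to $J$ therefore embeds the weight $0$ space of $M$ in $\Hom(J,M)=\C$. So there is one copy of $L_{1,1}$, and $M\simeq\W$.
\end{proof}

\begin{thm}\label{thm:simple}
For $1\le r,r'\le p$ and $1\le s,s'\le q$, we have
\[
\X^\ep_{r,s}\bt\X^{\ep'}_{r',s'}=\K_{r,s}\bt\K_{r',s'}\bt
\begin{cases}\W^*&(\ep=\ep'),\\ \X^-_{1,1}&(\ep\neq\ep').\end{cases}
\]
\end{thm}

\begin{proof}
By (\ref{eq:K}) it suffices to compute $M=(\X^\ep_{1,1}\bt\X^{\ep'}_{1,1})^*$. We have $[S^+][\X^\ep_{1,1}]=[S^\ep]$. Multiplying by $\tau_q(x)$ and using (\ref{eq:flip}) gives $[S^-][\X^\ep_{1,1}]=[S^{-\ep}]$. Hence $S^+\bt M^*$ is simple. The functor $S^+\bt\bullet$ is exact, and by (L1) it kills no $\X_\gamma$. So $M$ has exactly one non-minimal composition factor. By (T3) and Lemma \ref{lem:min}, $M$ has no non-zero minimal submodule. That factor is therefore the socle of $M$, and the quotient by it is minimal.

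If $\ep=\ep'$, then $\Hom(\W,M)\simeq\Hom(\X^\ep_{1,1},(\X^\ep_{1,1})^*)\neq0$. So $\W$ embeds in $M$, and $M\simeq\W$ by Lemma \ref{lem:hull}. If $\ep\ne\ep'$, the surjection $J\bt\X^-_{1,1}\to\X^-_{1,1}$ shows that the socle is $\X^-_{1,1}$. Then $M=\X^-_{1,1}$ by the same lemma.
\end{proof}

The products involving a simple minimal module are given by Lemma \ref{lem:min}.

\section{Fusion rings}\label{sec:ring}

\subsection{The ring $P(\mathbb I)$}

Let $\mathbb I$ consist of the following modules, with $1\le r\le p$, $1\le s\le q$:
\[
\K_{r,s},\quad\K^*_{r,s},\quad\X^-_{r,s},\quad\Q^\pm_{r,s}\ (s<q),\quad\widetilde\Q^\pm_{r,s}\ (r<p),\quad\PP^\pm_{r,s}\ (r<p,\ s<q).
\]
Here $\K^*_{r,s}=\K_{r,s}=\X^+_{r,s}$ if $r=p$ or $s=q$. Apart from this, the modules are distinguished by their socles and composition factors. Each has a simple socle and is thus indecomposable. Counting gives
\[
|\mathbb I|=2(2p-1)(2q-1)+(p-1)(q-1)=9pq-5p-5q+3.
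\]
Let $P(\mathbb I)\subset\mathcal R$ be the free abelian group on $\mathbb I$. Put $B^q_s=\tau_{q-s}U_{q-1}$, so that $B^q_q=U_{q-1}$ and $B^q_s=U_{2q-s-1}+U_{s-1}$ for $s<q$. Define $B^p_r$ likewise.

\begin{thm}\label{thm:ring}
The group $P(\mathbb I)$ is the subring of $\mathcal R$ generated by $x$, $y$ and $z$. We have
\begin{align*}
[\K_{r,s}]&=U_{r-1}(y)U_{s-1}(x),&[\X^-_{r,s}]&=z[\K_{r,s}],&[\K^*_{r,s}]&=z^2[\K_{r,s}],\\
[\Q^+_{r,s}]&=U_{r-1}(y)B^q_s(x),&[\widetilde\Q^+_{r,s}]&=B^p_r(y)U_{s-1}(x),&[\PP^+_{r,s}]&=B^p_r(y)B^q_s(x),
\end{align*}
and multiplication by $z$ reverses the sign of $\Q^\pm_{r,s}$, $\widetilde\Q^\pm_{r,s}$ and $\PP^\pm_{r,s}$. The kernel of the map $\psi:\Z[X,Y,Z]\to P(\mathbb I)$, $(X,Y,Z)\mapsto(x,y,z)$, is the ideal $I$ generated by
\begin{gather*}
Z^3-Z,\qquad(Z^2-1)U_{q-1}(X),\qquad(Z^2-1)U_{p-1}(Y),\\
U_{2q-1}(X)-2ZU_{q-1}(X),\qquad U_{2p-1}(Y)-2ZU_{p-1}(Y).
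\end{gather*}
\end{thm}

\begin{proof}
By Theorem \ref{thm:simple}, $z^2=[\W^*]$. Since $F$ and $G$ commute with contragredients, (\ref{eq:K}) gives $[\K^*_{r,s}]=z^2[\K_{r,s}]$. In particular $(z^2-1)U_{q-1}(x)=0$, and $z$ reverses the sign of $\X^\pm_{r,q}$. The remaining formulas follow from (\ref{eq:K}), (\ref{eq:P}), (\ref{eq:Q}) and their mirrors. Equation (\ref{eq:flip}) for $r=1$ reads $U_{2q-1}(x)=2zU_{q-1}(x)$. Tensoring $L_{1,1}\to\W^*\to J\to0$ with $\X^-_{1,1}$ gives $\W^*\bt\X^-_{1,1}\simeq J\bt\X^-_{1,1}\simeq\X^-_{1,1}$, that is, $z^3=z$.

Thus $\psi$, viewed as a map to $\mathcal R$, kills $I$, and its image contains $P(\mathbb I)$. The five generators of $I$ have the leading terms $Z^3$, $Z^2X^{q-1}$, $Z^2Y^{p-1}$, $X^{2q-1}$ and $Y^{2p-1}$ with respect to total degree. So $\Z[X,Y,Z]/I$ is spanned by the monomials divisible by none of these, and there are exactly $|\mathbb I|$ such monomials. As the image has rank at least $|\mathbb I|$, it has rank exactly $|\mathbb I|$, and $\ker\psi=I$. Finally, $P(\mathbb I)$ is a direct summand of the free abelian group $\mathcal R$, so it equals the image.
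\end{proof}

\begin{remark}\label{rem:missing}
The presentation in the August 2023 version of \cite{N2} lists only the last four generators of $I$. The relation $z^3=z$ follows from the fusion rules proved there, but not from those four polynomials. Indeed, they all vanish whenever $U_{q-1}(X)=U_{p-1}(Y)=0$, whatever the value of $Z$. Without $Z^3-Z$ the quotient has infinite rank.
\end{remark}

Theorem \ref{thm:ring} determines every tensor product within $\mathbb I$. Products with $\X^+_{r,s}=\K_{r,s}\bt J$ follow from (\ref{eq:K}), the identities $[J]z=z$ and $[J]^2=z^2$, and the fact that $[J]$ fixes $U_{q-1}(x)$ and $U_{p-1}(y)$.

As an example, we make Theorem \ref{thm:simple} explicit. The identity $U_{s-1}U_{s'-1}=\sum_jU_{j-1}$, summed over $j=|s-s'|+1,|s-s'|+3,\dots,s+s'-1$, can be regrouped as
\[
U_{s-1}U_{s'-1}=\sum_{j\in A_q}U_{j-1}+\sum_{j\in A'_q}B^q_j .
\]
Here $A_q$ and $A_q'$ consist of the integers $j\equiv s+s'-1\pmod 2$ with
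\[
|s-s'|<j<\min(s+s',2q-s-s')\qquad\text{and}\qquad 2q-s-s'<j\le q,
\]
respectively. Define $A_p$ and $A_p'$ in the same way from $r$ and $r'$. Put $\Q^\pm_{i,q}=\X^\pm_{i,q}$ and $\widetilde\Q^\pm_{p,j}=\X^\pm_{p,j}$. Then
\[
\X^\ep_{r,s}\bt\X^{\ep'}_{r',s'}=
\bigoplus_{\substack{i\in A_p\\ j\in A_q}}\mathcal E_{i,j}\ \oplus
\bigoplus_{\substack{i\in A_p\\ j\in A'_q}}\Q^{\ep\ep'}_{i,j}\ \oplus
\bigoplus_{\substack{i\in A'_p\\ j\in A_q}}\widetilde\Q^{\ep\ep'}_{i,j}\ \oplus
\bigoplus_{\substack{i\in A'_p\\ j\in A'_q}}\PP^{\ep\ep'}_{i,j},
\]
where $\mathcal E_{i,j}=\K^*_{i,j}$ if $\ep=\ep'$, and $\mathcal E_{i,j}=\X^-_{i,j}$ otherwise.

\subsection{The Grothendieck ring}

\begin{cor}[\cite{RW,N2}]
The product $\cl{\X_\gamma}\cl{\X_\delta}=\cl{\X_\gamma\bt\X_\delta}$ makes $\overline{\mathcal R}$ a ring isomorphic to
\[
\Z[X,Y,Z]\big/\bigl(Z^2-1,\ \tau_q(X)-2Z,\ \tau_p(Y)-2Z\bigr).
\]
\end{cor}

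\begin{proof}
Let $X$ and $Y$ act on $\overline{\mathcal R}$ as $x$ and $y$, and let $Z$ reverse the sign of each $\X^\pm_{r,s}$. These operators commute by Propositions \ref{prop:interior} and \ref{prop:wall}. By (\ref{eq:K}), the resulting module is generated by $\cl J$. The three polynomials kill it, by (\ref{eq:tauq}) and its mirror. The quotient ring is spanned by $2pq$ monomials, so it maps isomorphically onto $\overline{\mathcal R}$. Since $\cl{\W^*}=\cl J$, Theorem \ref{thm:simple} shows that the products agree.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM1} D. Adamovi\'c and A. Milas, ``On $W$-algebras associated to $(2,p)$ minimal models and their representations'', \textit{Int. Math. Res. Not.} (2010), no. 20, 3896--3934.
\bibitem{AM2} D. Adamovi\'c and A. Milas, ``On $W$-algebra extensions of $(2,p)$ minimal models: $p>3$'', \textit{J. Algebra} \textbf{344} (2011), 313--332.
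\bibitem{ALSW} R. Allen, S. Lentner, C. Schweigert and S. Wood, ``Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson'', arXiv:2107.05718.
\bibitem{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, ``Infinite conformal symmetry in two-dimensional quantum field theory'', \textit{Nucl. Phys. B} \textbf{241} (1984), 333--380.
\bibitem{DL} C. Dong and J. Lepowsky, \textit{Generalized Vertex Algebras and Relative Vertex Operators}, Birkh\"auser, 1993.
\bibitem{EP} P. Etingof and D. Penneys, ``Rigidity of non-negligible objects of moderate growth in semisimple braided categories'', arXiv:2412.17681.
\bibitem{FGST} B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin, ``Logarithmic extensions of minimal models: characters and modular transformations'', \textit{Nucl. Phys. B} \textbf{757} (2006), 303--343.
\bibitem{GRW} M. R. Gaberdiel, I. Runkel and S. Wood, ``Fusion rules and boundary conditions in the $c=0$ triplet model'', \textit{J. Phys. A} \textbf{42} (2009), 325403.
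\bibitem{H} Y.-Z. Huang, ``Cofiniteness conditions, projective covers and the logarithmic tensor product theory'', \textit{J. Pure Appl. Algebra} \textbf{213} (2009), 458--475.
\bibitem{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, ``Logarithmic tensor category theory for generalized modules for a conformal vertex algebra'', I--VIII, arXiv:1012.4193, 1012.4196--1012.4199, 1012.4202, 1110.1929, 1110.1931.
\bibitem{IK} K. Iohara and Y. Koga, \textit{Representation Theory of the Virasoro Algebra}, Springer, 2011.
\bibitem{K} L. H. Kauffman, ``State models and the Jones polynomial'', \textit{Topology} \textbf{26} (1987), 395--407.
\bibitem{LL} J. Lepowsky and H. Li, \textit{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
\bibitem{M} R. McRae, ``Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras'', arXiv:2611.17732.
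\bibitem{MS1} R. McRae and V. Sopin, ``Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge'', arXiv:2302.08907.
\bibitem{MS2} R. McRae and V. Sopin, ``A tensor category construction of the $W_{p,q}$ triplet vertex operator algebra and applications'', \textit{SIGMA} \textbf{22} (2026), 012.
\bibitem{N1} H. Nakano, ``Projective covers of the simple modules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$'', arXiv:2305.12448.
\bibitem{N2} H. Nakano, ``Fusion rules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$'', arXiv:2308.15954.
\bibitem{R} J. Rasmussen, ``W-extended logarithmic minimal models'', \textit{Nucl. Phys. B} \textbf{807} (2009), 495--533.
\bibitem{RW} D. Ridout and S. Wood, ``Modular transformations and Verlinde formulae for logarithmic $(p_+,p_-)$-models'', \textit{Nucl. Phys. B} \textbf{880} (2014), 175--202.
\bibitem{TWp} A. Tsuchiya and S. Wood, ``The tensor structure on the representation category of the $\mathcal W_p$ triplet algebra'', \textit{J. Phys. A} \textbf{46} (2013), 445203.
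\bibitem{TW} A. Tsuchiya and S. Wood, ``On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level'', \textit{Int. Math. Res. Not.} (2015), no. 14, 5357--5435.
\bibitem{Wa} W. Wang, ``Rationality of Virasoro vertex operator algebras'', \textit{Int. Math. Res. Not.} (1993), no. 7, 197--211.
\bibitem{Wo} S. Wood, ``Fusion rules of the $\mathcal W_{p,q}$ triplet models'', \textit{J. Phys. A} \textbf{43} (2010), 045212.
\end{thebibliography}

\end{document}
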